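# Vanishing and emerging islands in the lake equations: a short proof by orthogonal projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hientzsch, Lacave and Miot determined the limit of the lake equations when an island shrinks to a point or emerges from one. We give one short proof of both theorems, under weaker hypotheses. At each time, the velocity is the orthogonal projection, in the energy norm, of the free-space Biot–Savart field. This formula gives the uniform bound and the strong convergence. We justify it by using the stream function as its own cutoff, which requires no regularity of the shore or of the depth.

## 1. Introduction

The lake equations with depth $b$ read, in vorticity form,
$$
\partial_t(b\omega)+\operatorname{div}(bv\omega)=0,\qquad \operatorname{curl}v=b\omega,\qquad \operatorname{div}(bv)=0,\qquad bv\cdot n=0 \text{ on the shore.}
$$

**Known results.** Well-posedness is due to Levermore, Oliver and Titi [LOT] when $b$ is bounded below, and to Bresch and Métivier [BM] for smooth lakes whose depth vanishes at the shore. Lacave, Nguyen and Pausader [LNP] proved stability, and existence in rough lakes, for islands of positive capacity.

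Hientzsch, Lacave and Miot [HLM, Theorems 1.10 and 1.12] treated an island that shrinks to, or emerges from, a point near which $b\asymp|x|^{a_1}$, with $0<a_1<2$. They proved strong convergence in the energy norm. A vanishing island with circulation $\gamma$ leaves behind a point vortex $\gamma\delta_0$. I know of no other proof of these theorems. All numbering refers to the arXiv version of [HLM].

**What is new.** The proof below replaces the main components of theirs as follows.

| In [HLM] | Here |
|---|---|
| Density of smooth functions in weighted Sobolev spaces, through a weighted Hardy inequality and the Bogovskiĭ operator | One integration by parts (Lemma 2) |
| Uniform bounds for three stream functions, with a lower bound on a weighted capacity | A projection has norm at most one (Proposition 3) |
| Separate compactness arguments for these functions, for the Hodge coefficient, and for the emerging island | One time-independent argument (Proposition 4) |
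| Bounds on time derivatives of the stream function and Hodge coefficient, relying on how the solutions were constructed | Arzelà–Ascoli for the vorticity, with interior test functions |

The Hodge decomposition becomes a corollary and plays no part in the convergence proof.

The result is also stronger. Convergence is locally uniform in time and holds for all weak solutions with conserved circulation and uniformly bounded $\omega$. It needs no power law for $b$, no regularity of the shore, and no inclusion between the lakes.

**Credit.** The observation that a point vortex has finite energy where the depth vanishes is from [HLM]. Deducing strong convergence from convergence of energies is the method of [GL, LNP, HLM]. The projection formula is a weighted form of the classical Helmholtz decomposition and Kelvin's minimum energy principle. Testing with functions of the stream function is familiar in planar transport theory; see for instance [ABC]. No lemma of [HLM] or [LNP] is used.

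## 2. Setting and statement

Write $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, $B_r=\{|x|<r\}$, and
$$
K(x)=\frac{x^\perp}{2\pi|x|^2},\qquad\text{so that}\quad \operatorname{curl}K=\delta_0 .
$$
All domains lie in a fixed disc $D$. Depths, velocities and vorticities are extended by zero.

### Lakes and solutions

A *lake* is a pair $(U,b)$ with $U=O\setminus I$, where:

- $O$ is a simply connected open set containing $0$;
- the island $I\subset O$ is either empty or a compact connected set containing $0$, possibly $\{0\}$;
- $b\in L^\infty(U)$ has a positive lower bound on each compact subset of $U$.

Let $\mathcal T(U)$ be the set of $\zeta\in C_c^\infty(O)$ that are constant near $I$. Since $I$ and $\mathbb R^2\setminus O$ are connected, $\nabla^\perp\mathcal T(U)$ is exactly the set of divergence-free fields in $C_c^\infty(U)$. Let $\mathcal H(U)$ be its closure in $L^2$. By Poincaré's inequality, each $m\in\mathcal H(U)$ equals $\nabla^\perp\psi$, where $\psi$ is a limit in $H^1_0(O)$ of elements of $\mathcal T(U)$.

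We use three classical facts, none of which involves a weight.

- **(F1)** A field in $L^2_{\rm loc}(U)$ is orthogonal to all divergence-free fields in $C_c^\infty(U)$ if and only if it equals $\nabla p$ with $p\in H^1_{\rm loc}(U)$ [G, §III.1]. Thus $\mathcal H(U)$ is the orthogonal complement of the square-integrable gradients.
- **(F2)** $C_c^\infty(O\setminus\{0\})$ is dense in $H_0^1(O)$. Thus $\mathcal H(O\setminus\{0\})=\mathcal H(O)=\nabla^\perp H^1_0(O)$.
- **(F3)** For a bounded simply connected $O\subset\mathbb R^2$ and $\psi\in H^1_0(O)$, one has $\|\psi/\operatorname{dist}(\cdot,\partial O)\|_{L^2(O)}\le4\|\nabla\psi\|_{L^2(O)}$ [A].

Fact (F3) is not needed for the vanishing island theorem of [HLM].

Let $L^2_b$ be the Hilbert space of fields on $U$ with inner product $\langle u,v\rangle_b=\int_U b\,u\cdot v$. The *admissible* fields form the subspace
$$
\mathcal A=\{v\in L^2_b:\ bv\in\mathcal H(U)\},
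$$
which is closed because $b$ is bounded. By (F1), admissibility is the weak divergence and tangency condition of [HLM]. The *stream function* of $v\in\mathcal A$ is the $\psi\in H^1_0(O)$ with $bv=\nabla^\perp\psi$.

For $f\in L^\infty(D)$ and $\gamma\in\mathbb R$, we say that $v$ *has data* $(f,\gamma)$ if
$$
-\int_U v\cdot\nabla^\perp\zeta=\int_D f\zeta+\gamma\,\zeta(0)\qquad\text{for all }\zeta\in\mathcal T(U).\tag{1}
$$
Suppose $I\neq\emptyset$ and $f=0$ a.e. on $I$, and fix $\zeta_*\in\mathcal T(U)$ equal to $1$ near $I$. Then $\mathcal T(U)=C_c^\infty(U)\oplus\mathbb R\zeta_*$. So (1) says that $\operatorname{curl}v=f$ in $U$ and that the generalized circulation $-\int(f\zeta_*+v\cdot\nabla^\perp\zeta_*)$ of [HLM] equals $\gamma$. If $I=\emptyset$, we take $\gamma=0$.

A *solution* with initial vorticity $\omega^0$ and circulation $\gamma$ is a pair $v\in L^\infty(\mathbb R_+;\mathcal A)$, $\omega\in L^\infty(\mathbb R_+\times U)$ such that $v(t)$ has data $(b\omega(t),\gamma)$ for a.e. $t$, and
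$$
\int_0^\infty\!\!\int b\omega\,(\partial_t\Phi+v\cdot\nabla\Phi)+\int b\omega^0\,\Phi(0,\cdot)=0\tag{2}
$$
for all $\Phi\in C_c^\infty([0,\infty)\times U)$. The solutions considered in [HLM], which come from [LNP, Theorem 1.6], are of this kind and satisfy $\|\omega\|_\infty\le\|\omega^0\|_\infty$.

### The theorem

Consider lakes $(U_n,b_n)$ with $U_n=O_n\setminus I_n$, and a limit lake $(U,b)$ with $U=\Omega\setminus\{0\}$. Put $d_n=\operatorname{dist}(\cdot,\mathbb R^2\setminus O_n)$ and $d=\operatorname{dist}(\cdot,\mathbb R^2\setminus\Omega)$. We assume:

- **(H1)** $O_n\to\Omega$ in the Hausdorff sense, that is, $d_n\to d$ uniformly. For each $r>0$, $I_n\subset B_r$ for large $n$.
- **(H2)** $\sup_n\|b_n\|_\infty<\infty$, and $b_n^{-1/2}\to b^{-1/2}$ in $L^2_{\rm loc}(U)$.
- **(H3)** Either all $I_n$ are nonempty and $\sqrt{b_n}\,K\to\sqrt b\,K$ in $L^2(\Omega)$ (*vanishing island*), or all $I_n$ are empty and $\gamma=0$ (*emerging island*).

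By (H1), each compact subset of $U$ lies in $U_n$ for large $n$, and each $\zeta\in\mathcal T(U)$ lies in $\mathcal T(U_n)$ for large $n$. By (H2), $b_n\to b$ boundedly and in measure on $\Omega$.

**Theorem 1.** *Assume (H1)–(H3). Let $(v_n,\omega_n)$ be solutions on $(U_n,b_n)$ with initial vorticity $\omega^0\in L^\infty(D)$ and circulation $\gamma$, such that $\sup_n\|\omega_n\|_\infty<\infty$. Along a subsequence, the following hold.*

**(a)** *$\omega_n\overset{*}{\rightharpoonup}\omega$ in $L^\infty(\mathbb R_+\times\Omega)$, and $\sqrt{b_n}\,v_n\to\sqrt b\,v$ in $L^\infty(0,T;L^2(D))$ for every $T$.*

**(b)** *$(v,\omega)$ is a solution on $(U,b)$ with initial vorticity $\omega^0$ and circulation $\gamma$. Moreover $bv(t)\in\mathcal H(\Omega)$, and (2) holds for all $\Phi\in C_c^\infty([0,\infty)\times\Omega)$. The map $t\mapsto v(t)\in L^2_b$ is continuous, and $v(0)$ is the unique admissible field with data $(b\omega^0,\gamma)$.*

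**(c)** *If $1/b$ is integrable near $0$, then $\operatorname{curl}v(t)=b\omega(t)+\gamma\delta_0$ in $\mathcal D'(\Omega)$ for all $t\ge0$.*

**(d)** *For a vanishing island,*
$$
v=\frac1b\nabla^\perp\psi^0+\frac{\alpha}{b}\nabla^\perp\psi^1,\qquad \alpha(t)=\gamma+\int b\omega(t)\,\phi^1 .
$$
*Here $\psi^0(t),\psi^1,\phi^1\in H^1_0(\Omega)$ have finite norm $\|b^{-1/2}\nabla\cdot\|_{L^2}$, bounded in $t$. In $U$ they satisfy*
$$
\operatorname{div}(b^{-1}\nabla\psi^0)=b\omega,\qquad \operatorname{div}(b^{-1}\nabla\psi^1)=\operatorname{div}(b^{-1}\nabla\phi^1)=0,
$$
*and $b^{-1}\nabla^\perp\psi^1$ has circulation $1$. They are the limits of the corresponding functions on $U_n$: we have $b_n^{-1/2}\nabla\psi_n^0\to b^{-1/2}\nabla\psi^0$ in $L^2$, locally uniformly in $t$, and likewise for $\psi^1_n$ and $\phi^1_n$.*

**(e)** *Suppose $b\asymp|x|^{a_1}$ near $0$, with $0<a_1<2$. Let $2\le q<4/a_1$ and $\frac1p=\frac12+\frac1q$. Then $v\in L^\infty(\mathbb R_+;L^p_{\rm loc}(\Omega))$. Suppose also that $b\asymp d^{a_0}$ near $\partial\Omega$, with $0\le a_0<1$, and that $\partial\Omega$ is a $C^1$ Jordan curve if $a_0>0$. Then $v\in L^\infty(\mathbb R_+;L^p(\Omega))$.*

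### Theorem 1 contains both theorems of [HLM]

In [HLM], $b\asymp|x|^{a_1}$ near $0$ with $0<a_1<2$. Hence $1/b$ and $b|K|^2$ are integrable near $0$. For the emerging island, their Assumption 1.7 gives (H1)–(H3) directly.

For the vanishing island, their Assumption 1.6 gives $U_n\subset\Omega$, $b_n\le Cb$ and $b_n\to b$ in $L^1_{\rm loc}(U)$. It also gives that each compact subset of $U$ lies in $U_n$ for large $n$, with a uniform positive lower bound for $b_n$ on it. So (H2) and (H3) follow by dominated convergence.

It remains to check the geometry. The bound $b_n\le C|x|^{a_1}$ forces $0\notin U_n$. For small $r$ and large $n$ we have $\partial B_r\subset U_n$, so $B_r\subset O_n$ by simple connectedness. Hence $0\in I_n$, and $I_n\subset B_r$ by connectedness. Thus $O_n\subset\Omega$, and $O_n$ eventually contains each compact subset of $\Omega$. This gives (H1).

## 3. The velocity is a projection

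In this section $(U,b)$ is any lake. The first lemma extends the orthogonality in (F1) to gradients that need not be square integrable.

**Lemma 2.** *If $m\in\mathcal H(U)$, $p\in H^1_{\rm loc}(U)$ and $m\cdot\nabla p\in L^1(U)$, then $\int_U m\cdot\nabla p=0$.*

*Proof.* Truncating $p$ at $\pm N$ multiplies the integrand by $\mathbf 1_{\{|p|<N\}}$. By dominated convergence, we may therefore assume that $p$ is bounded.

Write $m=\nabla^\perp\psi$. Choose $\zeta_k\in\mathcal T(U)$ with $\zeta_k\to\psi$ in $H^1_0(O)$ and a.e., and with $\zeta_k(0)\to c\in[-\infty,\infty]$. Let $F\in C_c^\infty(\mathbb R\setminus\{0,c\})$. For large $k$, the function $F(\zeta_k)$ has compact support in $U$, so $m$ is orthogonal to $\nabla\big(pF(\zeta_k)\big)\in L^2$. Since $m\cdot\nabla\psi=0$, this gives
$$
\int_U F(\zeta_k)\,m\cdot\nabla p=-\int_U p\,F'(\zeta_k)\,m\cdot\nabla(\zeta_k-\psi)\longrightarrow0 .
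$$
By dominated convergence, $\int_U F(\psi)\,m\cdot\nabla p=0$. Now let $F$ tend boundedly to the indicator of $\mathbb R\setminus\{0,c\}$. The lemma follows, because $m=\nabla^\perp\psi$ vanishes a.e. on the level sets $\{\psi=0\}$ and $\{\psi=c\}$. ∎

Let $P$ be the orthogonal projection of $L^2_b$ onto $\mathcal A$.

**Proposition 3.** *Let $f\in L^\infty(D)$ and suppose $\gamma K\in L^2_b$. There is exactly one admissible field with data $(f,\gamma)$, namely*
$$
v=Pw,\qquad w=K*f+\gamma K .
$$
*In particular,*
$$
\|v\|_b^2=\langle v,w\rangle_b,\qquad \|v\|_b\le C_D\|b\|_\infty^{1/2}\|f\|_\infty+\|\gamma K\|_b .\tag{3}
$$

*Proof.* We have $|K*f|\le C_D\|f\|_\infty$, so $w\in L^2_b$. Since $\operatorname{curl}w=f+\gamma\delta_0$ in the plane, $w$ satisfies (1). For $\zeta\in\mathcal T(U)$, the field $b^{-1}\nabla^\perp\zeta$ is admissible, so $\int(w-Pw)\cdot\nabla^\perp\zeta=0$. Hence $Pw$ satisfies (1).

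Conversely, let $v\in\mathcal A$ satisfy (1). By (F1), $v-w=\nabla p$ with $p\in H^1_{\rm loc}(U)$. For $u\in\mathcal A$, the function $bu\cdot\nabla p$ is integrable by Cauchy–Schwarz. Lemma 2 gives $\langle u,v-w\rangle_b=0$. Hence $v=Pw$. ∎

## 4. Convergence at a fixed time

**Proposition 4.** *Assume (H1)–(H3). Let $f_n$ be bounded in $L^\infty(D)$, with $f_n\overset{*}{\rightharpoonup}f$ in $L^\infty(\Omega)$. Let $v_n$ and $v$ be the admissible fields on $(U_n,b_n)$ and $(U,b)$ with data $(f_n,\gamma)$ and $(f,\gamma)$. Then $\sqrt{b_n}\,v_n\to\sqrt b\,v$ in $L^2(D)$.*

*Proof.* The limit is prescribed, so we may pass to subsequences. On the limit lake, (1) does not involve the values of $f$ outside $\Omega$. We may thus assume $f_n\overset{*}{\rightharpoonup}f$ in $L^\infty(D)$.

Put $e_n=\sqrt{b_n}\,v_n$, and let $\psi_n$ be the stream function of $v_n$. By (3), we may assume $e_n\rightharpoonup e$ in $L^2(D)$ and $\psi_n\rightharpoonup\psi$ in $H^1_0(D)$.

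*Step 1: $\psi\in H^1_0(\Omega)$.* This is immediate if $O_n\subset\Omega$. In general it is a special case of Šverák's theorem [S], which we prove directly. By (F3), $\|\psi_n/(d_n+\delta)\|_{L^2(D)}\le C$ for all $\delta>0$. Let $n\to\infty$ and then $\delta\to0$. We find that $\psi=0$ a.e. outside $\Omega$ and that $\psi/d\in L^2(\Omega)$. Hence the compactly supported functions $\psi\min\{1,(d/r-1)_+\}$ converge to $\psi$ in $H^1(\Omega)$ as $r\to0$.

*Step 2: the weak limit.* Put $u=e/\sqrt b$ on $U$. Passing to the limit in $\nabla^\perp\psi_n=\sqrt{b_n}\,e_n$ gives $\nabla^\perp\psi=bu$ in $\Omega$. So $u$ is admissible, by Step 1 and (F2). By (H2), $v_n=b_n^{-1/2}e_n\to u$ in $\mathcal D'(U)$. Hence (1) passes to the limit for each $\zeta\in\mathcal T(U)$. By Proposition 3, $u=v$.

*Step 3: the norms.* Let $g_n=K*f_n+\gamma K\mathbf 1_{D\setminus\Omega}$, and define $g$ from $f$ in the same way. Since $K$ is locally integrable, $g_n\to g$ pointwise and boundedly, hence in $L^2(D)$. Using (3) on both lakes, together with (H3), we get
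$$
\begin{aligned}
\|e_n\|_{L^2(D)}^2&=\int_D\nabla^\perp\psi_n\cdot g_n+\int_\Omega e_n\cdot\gamma\sqrt{b_n}\,K\\
&\longrightarrow\int_D\nabla^\perp\psi\cdot g+\int_\Omega e\cdot\gamma\sqrt b\,K
=\langle v,K*f+\gamma K\rangle_b=\|v\|_b^2 .
\end{aligned}
$$
By Step 2, also $\int e_n\cdot\sqrt b\,v\to\|v\|_b^2$. Expanding the square gives $\|e_n-\sqrt b\,v\|_{L^2(D)}\to0$. ∎

## 5. Proof of Theorem 1

### (a) Convergence

Put $f_n=b_n\omega_n$. By (2), after a change on a null set of times, $f_n$ is weak-$*$ continuous in $L^\infty(U_n)$, and
$$
\int f_n(t)\varphi=\int b_n\omega^0\varphi+\int_0^t\!\!\int\omega_n\,b_nv_n\cdot\nabla\varphi\qquad\big(t\ge0,\ \varphi\in C_c^\infty(U_n)\big).
$$
Change $v_n$ on a null set of times so that, for every $t$, $v_n(t)$ is the admissible field with data $(f_n(t),\gamma)$.

By (3), $\|v_n(t)\|_{b_n}\le C$ for all $n$ and $t$. So for each $\varphi\in C_c^\infty(U)$, the functions $t\mapsto\int f_n(t)\varphi$ are uniformly Lipschitz for large $n$. Such $\varphi$ are dense in $L^1(\Omega)$, and $f_n$ is uniformly bounded. By Arzelà–Ascoli and a diagonal argument, there are a subsequence and a limit $f$ such that
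$$
f_n(t_n)\overset{*}{\rightharpoonup}f(t)\ \text{ in }L^\infty(\Omega)\qquad\text{whenever }t_n\to t .
$$
We may also assume $\omega_n\overset{*}{\rightharpoonup}\omega$. Since $b_n\to b$ in $L^1(\Omega)$, we have $f=b\omega$ and $f(0)=b\omega^0$. We use the representative $\omega(t)=f(t)/b$.

Let $v(t)$ be the admissible field with data $(f(t),\gamma)$. By Proposition 4,
$$
\sqrt{b_n}\,v_n(t_n)\to\sqrt b\,v(t)\ \text{ in }L^2(D)\qquad\text{whenever }t_n\to t .
$$
This property implies that the limit is continuous in $t$ and that the convergence is locally uniform.

### (b) The limit equation

By construction, (3) and (F2), only equation (2) remains to be checked. For $\Phi\in C_c^\infty([0,\infty)\times U)$ it passes to the limit, because $b_n$ and $b_nv_n$ converge strongly and $\omega_n$ converges weakly-$*$.

To cross the origin, fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and put $\chi_r=\chi(\cdot/r)$. Given $\Phi\in C_c^\infty([0,T)\times\Omega)$, test with $(1-\chi_r)\Phi$. Since $\|\nabla\chi_r\|_{L^2}$ is independent of $r$, the term containing $\nabla\chi_r$ is at most
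$$
C\int_0^T\|bv(t)\|_{L^2(B_{2r})}\,dt\longrightarrow0\qquad(r\to0).
$$
The other terms converge by dominated convergence.

### (c) The point vortex

If $1/b$ is integrable near $0$, then so is $v(t)$, by Cauchy–Schwarz. Let $\zeta\in C_c^\infty(\Omega)$. For small $r$, the function $\zeta-\chi_r\,(\zeta-\zeta(0))$ belongs to $\mathcal T(U)$. It equals $\zeta$ outside $B_{2r}$ and is bounded in $C^1$ uniformly in $r$. Inserting it in (1) and letting $r\to0$ gives (1) for $\zeta$, which is the claim.

### (d) The Hodge decomposition

Work first on any lake with an island and with $K\in L^2_b$. If $u\in\mathcal A$ has stream function $\varphi$, put
$$
\ell(\varphi):=-\langle u,K\rangle_b=\lim_{r\to0}\frac1{2\pi r}\int_{\partial B_r}\varphi\,ds .\tag{4}
$$
The second equality follows by integrating $\nabla^\perp\varphi\cdot K=\partial_r\varphi/(2\pi r)$ in polar coordinates. If $v\in\mathcal A$ has data $(f,\gamma)$, Proposition 3 gives
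$$
\langle u,v\rangle_b=\langle u,K*f+\gamma K\rangle_b=-\int f\varphi-\gamma\,\ell(\varphi).\tag{5}
$$

Let $h=PK$, the admissible field with data $(0,1)$. It is nonzero, since its circulation is $1$. We decompose $v$ orthogonally along $h$. Put $\alpha=\langle v,h\rangle_b/\|h\|_b^2$. Let $\psi^1$ and $\psi^0$ be the stream functions of $h$ and $v-\alpha h$, and put $\phi^1=-\psi^1/\|h\|_b^2$.

These functions satisfy the equations and bounds in (d). Since $\langle u,K\rangle_b=\langle u,h\rangle_b$ for $u\in\mathcal A$, we have
$$
\ell(\psi^1)=-\|h\|_b^2,\qquad \ell(\phi^1)=1,\qquad \ell(\psi^0)=0 .
$$
Taking $u=h$ in (5) gives $\alpha=\gamma+\int f\phi^1$.

Now apply this construction on $U_n$ and on $U$. Proposition 4 gives $\sqrt{b_n}\,h_n\to\sqrt b\,h\ne0$ in $L^2$. With (a), this gives $\alpha_n\to\alpha$ locally uniformly, and then all the convergences in (d).

Finally, we check that on an island with more than one point, $\ell(\varphi)$ is the usual boundary value of $\varphi$. This shows that $\psi_n^0,\psi_n^1,\phi_n^1$ are the functions used in [HLM]. Such an island meets every circle $\partial B_r$ with $r<r_0$, for some $r_0>0$. Poincaré's inequality on these circles gives
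$$
\big\|(\zeta-\zeta(0))/|x|\big\|_{L^2(B_{r_0})}\le C\|\nabla\zeta\|_{L^2}\qquad(\zeta\in\mathcal T(U_n)).
$$
So if $\zeta_k\in\mathcal T(U_n)$ converge to $\varphi$ in $H^1_0$, then $\zeta_k(0)$ has a finite limit $c$. Moreover $\varphi-c\zeta_*\in H^1_0(U_n)$ and $(\varphi-c)/|x|\in L^2(B_{r_0})$. The last property and (4) force $c=\ell(\varphi)$.

### (e) Integrability

Write $v=b^{-1/2}\cdot\sqrt b\,v$. We have $b^{-1/2}\in L^q_{\rm loc}(\Omega)$ because $a_1q<4$. We have $b^{-1/2}\in L^q(\Omega)$ if also $a_0q<2$. Hölder's inequality gives the local statement, and the global one when $a_0q<2$.

This is also the argument of [HLM]. Their statement does not display the restriction $a_0q<2$, so we treat the remaining exponents in the appendix. ∎

## 6. Two remarks

**Test functions up to the shore.** Suppose that $U_n\subset\Omega$ and that the approximate solutions satisfy (2) for test functions smooth up to the boundary. Then so does the limit, by the first passage to the limit in (b). This recovers the second remark after [HLM, Theorem 1.10].

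**The role of (H3).** In [HLM, Remark 2.12] it is suggested that the assumptions $U_n\subset\Omega$ and $b_n\le Cb$ might be replaced by uniform bounds on $\|b_n\|_\infty$ and $\int b_n|x|^{-2}$. By Vitali's theorem, Theorem 1 confirms this, for islands containing $0$, when $b_n|x|^{-2}$ is equi-integrable.

A bound alone does not give strong convergence. Take $\Omega=O_n=B_1$, $I_n=\overline B_{1/n}$ and $b=|x|$. Let $b_n=1$ on $\{1/n<|x|<2/n\}$ and $b_n=b$ on the rest of $U_n$. Then $(v_n,\omega_n)=(K,0)$ is a solution with $\gamma=1$, and $\int b_n|x|^{-2}$ is bounded. However, the shrinking annulus carries the fixed energy $\int b_n|K|^2=(\log2)/2\pi$.

## Appendix. The remaining exponents at the shore

This appendix serves only to prove the global statement in (e) when $a_0q\ge2$, a range that the Hölder argument of [HLM] does not reach. Put $a=a_0>0$, so that $\partial\Omega$ is $C^1$. We bound $v(t)$ in $L^p$ near $\partial\Omega$, with constants independent of $t$. The first step is a truncation estimate in the style of [BG].

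Let $\psi$ be the stream function of $v(t)$. By (F2), its truncation at $\pm s$ is the stream function of the admissible field $\mathbf 1_{\{|\psi|<s\}}v$. By (4) and (5),
$$
\int_{\{|\psi|<s\}}b^{-1}|\nabla\psi|^2\le\big(\|b\omega(t)\|_{L^1}+|\gamma|\big)\,s .
$$

Fix $\beta\in(\frac12,1)$ and put $\Psi=|\psi|^\beta$. Use this bound on the sets $\{2^{-j-1}\le|\psi|<2^{-j}\}$ for $j\ge0$, and use (3) on $\{|\psi|\ge1\}$. Since $\sum_j2^{j(1-2\beta)}<\infty$, approximating $\Psi$ by $(|\psi|+\delta)^\beta-\delta^\beta$ gives
$$
\Psi\in H^1_0(\Omega),\qquad \int_\Omega d^{-a}|\nabla\Psi|^2\le C\int_\Omega b^{-1}|\nabla\Psi|^2\le C .
$$

Hardy's one-dimensional inequality states that $\int_0^Ly^{-a-2}g^2\le4\int_0^Ly^{-a}(g')^2$ when $g(0)=0$. Apply it on the vertical lines of finitely many boundary charts, in which $d$ is comparable to the height above the boundary. This gives $\int_\Omega d^{-a-2}\Psi^2\le C$. Hence $G=d^{-a/2}\Psi$ is bounded in $H^1(\Omega)$, and so in $L^{2q}(\Omega)$.

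Put $\kappa=1/\beta-1\in(0,1)$. Near $\partial\Omega$,
$$
|v|\le C\,d^{-a}\,\Psi^\kappa|\nabla\Psi|=C\,\big(d^{-a/2}|\nabla\Psi|\big)\cdot G^\kappa\cdot d^{-a(1-\kappa)/2}.
$$
Choose $\beta$ so close to $\frac12$ that $aq(1-\kappa)<1$. The three factors are then bounded in $L^2$, $L^{2q}$ and $L^{2q}$ respectively. Hölder's inequality gives the bound in $L^p$. ∎

## References

[A] A. Ancona, *On strong barriers and an inequality of Hardy for domains in $\mathbb R^n$*, J. London Math. Soc. (2) 34 (1986), 274–290.

[ABC] G. Alberti, S. Bianchini, G. Crippa, *A uniqueness result for the continuity equation in two dimensions*, J. Eur. Math. Soc. 16 (2014), 201–234.

[BG] L. Boccardo, T. Gallouët, *Non-linear elliptic and parabolic equations involving measure data*, J. Funct. Anal. 87 (1989), 149–169.

[BM] D. Bresch, G. Métivier, *Global existence and uniqueness for the lake equations with vanishing topography: elliptic estimates for degenerate equations*, Nonlinearity 19 (2006), 591–610.

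[G] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed., Springer, 2011.

[GL] D. Gérard-Varet, C. Lacave, *The two-dimensional Euler equations on singular domains*, Arch. Ration. Mech. Anal. 209 (2013), 131–170.

[HLM] L. E. Hientzsch, C. Lacave, E. Miot, *Lake equations with an evanescent or emergent island*, Commun. Math. Sci. 20 (2022), 85–122; arXiv:2104.02502.

[LNP] C. Lacave, T. T. Nguyen, B. Pausader, *Topography influence on the lake equations in bounded domains*, J. Math. Fluid Mech. 16 (2014), 375–406; arXiv:1306.2112.

[LOT] C. D. Levermore, M. Oliver, E. S. Titi, *Global well-posedness for the lake equations*, Physica D 98 (1996), 492–509.

[S] V. Šverák, *On optimal shape design*, J. Math. Pures Appl. 72 (1993), 537–551.
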